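\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Qq}{\mathsf Q}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eff}{\mathcal E}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Computational Detection Threshold\\ in Spherical Kernel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an average-case reduction for testing a spherical kernel graph against $G(n,p)$. Let $\kappa$ be the standardized kernel on $\Sph^{d-1}$, with $n\le d^A$ and connection probabilities at most $Ap$. Suppose that $n^2\tr\kappa^4\le d^{-\varepsilon}$ and that the normalized mean of the signed triangle tends to $\gamma$. We prove that any efficient test whose advantage exceeds $2\Phi(|\gamma|/2)-1$ solves the single-index model with the same kernel from $nd^\eta$ samples, for every $\eta>0$. For kernels of bounded degree, such a test refutes the hypergraphic planted clique conjecture. Under that conjecture, the cube-trace criterion of Mao, Wu, and Xu, which fails statistically, is the exact computational threshold for positive-definite kernels of bounded degree, and the signed triangle has optimal power among efficient tests. For the cubic kernel this gives a conditional negative answer to a question of Lin and Lu: improving on the triangle anywhere on the critical scale would solve tensor PCA within a factor $d^\eta$ of its statistical threshold.
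\end{abstract}

\section{Introduction}

\subsection{Why a computational threshold is needed}

Place $n$ independent uniform points on $\Sph^{d-1}$ and join $i$ to $j$ with probability $K(\ip{X_i}{X_j})$. The task is to tell this graph from an Erd\H{o}s--R\'enyi graph of equal density. The standard test, due to Bubeck, Ding, Eldan, and R\'acz \cite{BDER}, counts signed triangles. Its squared signal-to-noise ratio has order $n^3(\tr\kappa^3)^2$, where $\kappa$ is the standardized kernel. Mao, Wu, and Xu \cite{MWX} conjectured that this quantity decides whether detection is possible.

As a statistical statement the conjecture is false. Luo \cite{Luo} showed that two further scales matter, one involving $\tr\kappa^4$ and one involving $\tr\kappa^2$ and $d$. Lin and Lu \cite{LL} located the second precisely for the cubic harmonic kernel. Beyond an explicit constant on the critical scale, the likelihood-ratio test has vanishing error while the triangle test does not.

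The scale involving $\tr\kappa^4$ is reached by counting four-cycles. The known tests at the other scale range over all latent configurations, and Lin and Lu ask whether a polynomial-time test can replace them. More generally, does an efficient algorithm see anything in the graph besides its short cycles?

A negative answer needs an assumption. The likelihood ratio can be approximated in polynomial space, so an unconditional answer would separate complexity classes. We therefore look for a reduction from a standard hard problem.

\subsection{Main results}

Put $\gamma_n=\binom n3^{1/2}\tr\kappa^3$. Signed triangles or four-cycles detect the geometry when $|\gamma_n|+n^2\tr\kappa^4\to\infty$. We study the regime
\[
 \gamma_n\to\gamma\in\mathbb R,\qquad n^2\tr\kappa^4\le d^{-\varepsilon}.
\]

The edges at one vertex, together with the positions of all other vertices, are $n-1$ samples from a single-index model. We call the detection problem for this model the \emph{one-vertex problem}. Theorem~\ref{thm:main} shows that if it is hard with $nd^\eta$ samples for some $\eta>0$, then no efficient graph test is asymptotically more powerful than the signed triangle. The kernel need not be smooth, monotone, or polynomial.

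Theorem~\ref{thm:clique} derives the hardness of the one-vertex problem from the hypergraphic planted clique conjecture for all kernels of bounded degree, and from tensor PCA for pure harmonics. For $K=(1+Z_k)/2$, where $Z_k$ is the zonal harmonic of degree $k$, the computational threshold is then
\[
 d\asymp n^{3/(4k)}.
\]
This is the value predicted in \cite{MWX}. Exhaustive search works up to $d=n^{1/(k+1)-o(1)}$, so there is a polynomial gap for every $k\ge4$. For $k=3$, the optimal efficient advantage passes through the transition of \cite{LL} without a jump.

The same proof has an unconditional consequence. When the one-vertex problem is statistically impossible, it yields the exact limiting total variation for measurable kernels (Corollary~\ref{cor:stat}).

\subsection{Proof strategy}

We do not map one hard instance to one graph. Instead we change the graph one vertex at a time, and use hardness at every step. This raises three difficulties.

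First, the assumption excludes only tests with vanishing error, while a comparison with $n$ steps needs inverse-polynomial accuracy. We use subsampling to amplify the assumption. The result is that, against efficient functions, the likelihood of the edges at one vertex may be truncated at a constant degree, with any prescribed inverse-polynomial error.

Second, the truncated likelihood still depends on the positions of the neighbors. Revealing these positions loses too much. We apply the truncation again at each neighbor, then at their neighbors, and so on. Every new vertex gains a factor $d^{-\varepsilon/2}$ in squared norm, so this cavity expansion can stop after a bounded number of steps. Hence all functions that occur remain efficient. Among the subgraphs that the expansion completes, only the triangle contributes.

Third, the error per vertex is only $o(n^{-1/2})$. However, it is proportional to the standard deviation of the test in the edges at that vertex. Applying the same estimate to the square of the test shows that these variances have bounded sum. The total error is therefore $o(1)$.

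\subsection{Relation to previous work}

Statistical thresholds for spherical graphs are studied in \cite{BDER,BBN,DMSWX,MWX,Luo,HL}, and exact critical limits in \cite{MW,LLq,LL}. Exposing one vertex at a time goes back to \cite{BBN}. Mao, Wu, and Xu \cite{MWX} showed how to avoid revealing the positions by analyzing their posterior law. Our expansion is a computational counterpart of that analysis, in a regime where the true posterior may be highly informative.

Evidence of computational hardness for geometric graphs has come from low-degree polynomials \cite{BaB,BLY,Luo}. To our knowledge, no earlier reduction from a standard planted problem applies to these models. Moitra and Wein \cite{MoW} obtained exact efficient error rates in the spiked Wigner model from a strengthened low-degree conjecture.

Amplification of planted clique hardness is due to Hirahara and Shimizu \cite{HS}. Nagda and Raghavendra \cite{NR} used a noise operator to show that, for planted clique, hardness forces efficient tests to behave like their low-degree parts. Section~\ref{sec:one} adapts these ideas to independent samples. Section~\ref{sec:reductions} uses rejection kernels \cite{BBH} and the device of Brennan and Bresler \cite{BB} for completing a tensor from guessed clique vertices. The main new ingredient is the passage from one vertex to the whole graph in Sections~\ref{sec:weights} and~\ref{sec:graph}.

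\subsection{Organization}

Section~\ref{sec:model} fixes the model and the assumptions, and Section~\ref{sec:results} states the results. Section~\ref{sec:weights} bounds subgraph weights. Sections~\ref{sec:one} and~\ref{sec:graph} prove Theorem~\ref{thm:main}, and Section~\ref{sec:reductions} proves Theorem~\ref{thm:clique}. Appendix~\ref{app:cycles} contains the moment calculations for cycle counts.

\section{The model and notation}
\label{sec:model}

\subsection{The kernel and its spectrum}

Let $\sigma$ be the uniform law on $\Sph^{d-1}$, and let $K:[-1,1]\to[0,1]$ be measurable. Both $d$ and $K$ may depend on $n$. For independent $X,X'\sim\sigma$, put
\[
 p=\E K(\ip X{X'}),\qquad
 \kappa(x,y)=\frac{K(\ip xy)-p}{\sqrt{p(1-p)}}.
\]
Throughout, $A\ge2$ is fixed and
\begin{equation}
 n\to\infty,\qquad n\le d^A,\qquad 1/n\le p\le1/2,\qquad K\le Ap.
 \label{eq:standing}
\end{equation}
After passing to the complement graph if necessary, the last two conditions hold for every kernel whose density stays away from zero and one. They imply $|\kappa|\le C\sqrt p$. The letter $C$ denotes constants independent of $n$ and $d$.

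We use the following facts on spherical harmonics \cite{DX}. The harmonics of degree $k$ form a space of dimension $N_k$. The sequence $N_k$ is nondecreasing, $N_1=d$, and $N_k\asymp d^k$ for fixed $k$. The zonal harmonic $Z_k$, normalized by $Z_k(1)=1$, has squared $L^2$ norm $1/N_k$, and its coefficients converge to those of $t^k$ as $d\to\infty$. A polynomial $f$ of bounded degree in a bounded number of spherical variables satisfies
\begin{equation}
 \|f\|_r\le C\|f\|_2\qquad\text{for each fixed }r<\infty,
 \label{eq:hyper}
\end{equation}
by hypercontractivity \cite{Beckner} and tensorization.

Every rotation-invariant kernel acts as a scalar on the harmonics of each degree. Let $\alpha_k$ be this scalar for $\kappa$, so that $\alpha_0=0$. Write
\[
 t_\ell=\tr\kappa^\ell=\sum_kN_k\alpha_k^\ell,\qquad
 \kappa_2(x,y)=\int\kappa(x,z)\kappa(z,y)\,d\sigma(z).
\]
Then $\|\kappa\|_2^2=t_2$ and $\|\kappa_2\|_2^2=t_4$. The symbol $\kappa_2^j$ always means a pointwise power. Since $\alpha_k^2\le t_2/d$,
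\begin{equation}
 t_3^2\le t_2^3/d\le Cp^3/d.
 \label{eq:t3}
\end{equation}

\subsection{Graph model and testing notation}

Under $\Pp_n$, the positions $X_1,\ldots,X_n$ are independent with law $\sigma$. Given them, the edge indicators $a_{ij}$ are independent with means $K(\ip{X_i}{X_j})$. The null law is $\Qq_n=G(n,p)$. Put
\[
 \chi_{ij}=\frac{a_{ij}-p}{\sqrt{p(1-p)}},\qquad
 \widehat T_n=\binom n3^{-1/2}\sum_{i<j<k}\chi_{ij}\chi_{jk}\chi_{ki},\qquad
 \gamma_n=\binom n3^{1/2}t_3.
\]
Given the positions, the edge $ij$ has likelihood ratio $1+\chi_{ij}\kappa(X_i,X_j)$. The \emph{advantage} of a test is the absolute difference between its acceptance probabilities under the two laws. \emph{Strong detection} means that the advantage tends to one. We write $\Phi$ for the standard normal distribution function.

\subsection{Efficient tests and hardness assumptions}

A quantity is \emph{negligible}, written $\negl$, if it is $O(d^{-b})$ for every $b$. Let $\Eff_a$ be the set of functions that arise as the mean output of a randomized circuit of size at most $d^a$ whose output is bounded by $d^a$ in absolute value. A sequence of functions is \emph{efficient} if it lies in $\Eff_a$ for a fixed $a$. A test has outputs in $\{0,1\}$ and is identified with its acceptance probability. Every polynomial-time graph test is efficient, since $n\le d^A$.

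A product of two efficient functions is efficient, by running the circuits independently. Averaging over efficiently samplable inputs also preserves efficiency. Real numbers are stored with polynomially many bits, and we suppress the resulting negligible errors. We call $K$ \emph{computable} if a circuit of polynomial size evaluates $K(\ip X{X'})$ with negligible mean absolute error. Examples are polynomials of bounded degree and step functions with polynomially many steps.

Let $\Omega=\Sph^{d-1}\times\{0,1\}$ and $\nu_0=\sigma\otimes\operatorname{Bernoulli}(p)$. For $x\in\Sph^{d-1}$, let $\nu_x$ be the law of $(z,y)$, where $z\sim\sigma$ and $y\sim\operatorname{Bernoulli}(K(\ip xz))$. Then
\begin{equation}
 \frac{d\nu_x}{d\nu_0}=1+\ell_x\le A,\qquad
 \ell_x(z,y)=\frac{y-p}{\sqrt{p(1-p)}}\,\kappa(x,z),\qquad
 \int\ell_x\ell_{x'}\,d\nu_0=\kappa_2(x,x').
 \label{eq:ell}
\end{equation}
The single-index model with $M$ samples is $\mu_M=\int\nu_x^M\,d\sigma(x)$.

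\begin{definition}
\label{def:hard}
The one-vertex problem is \emph{hard} if there are $\eta,b_0>0$ with the following property. For $M=\lfloor nd^\eta\rfloor$, every efficient test $u$ with $\nu_0^M(u)\le d^{-b_0}$ satisfies $\limsup\mu_M(u)<1$.
\end{definition}

This holds, in particular, if efficient strong detection of $\mu_M$ against $\nu_0^M$ is impossible along every subsequence. Lower bounds for statistical queries and low-degree polynomials \cite{DPLB,JKMS} predict that efficient detection needs about $t_4^{-1/2}$ samples. Thus hardness is expected when $n^2t_4\le d^{-\varepsilon}$.

We will derive it from two standard assumptions. In \emph{tensor PCA} of order $k$ with signal $\lambda$, one tests $\lambda X^{\otimes k}+G$ against $G$. Here $X\sim\sigma$, and $G\in(\mathbb R^d)^{\otimes k}$ has independent standard Gaussian entries \cite{MR}. The problem is called hard if every efficient test has advantage bounded away from one. For $k\ge3$ it is statistically solvable once $\lambda\ge C\sqrt d$, and it is conjectured to be hard for $\lambda\le d^{k/4-\zeta}$ and every $\zeta>0$; see \cite{MR,KWB}.

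The \emph{hypergraphic planted clique conjecture} $\mathrm{HPC}_r$ \cite{ZX,LZ} concerns the uniformly random $r$-uniform hypergraph on $m$ vertices. It asserts that, for every $\zeta\in(0,1/2)$, efficient tests for a uniformly planted clique of size $\lfloor m^{1/2-\zeta}\rfloor$ have advantage bounded away from one. We use both assumptions in their form for circuits of polynomial size.

\section{Main results}
\label{sec:results}

The hardness results concern the regime in which, for a fixed $\varepsilon\in(0,1]$,
\begin{equation}
 n^2t_4\le d^{-\varepsilon},\qquad \gamma_n\to\gamma\in\mathbb R.
 \label{eq:regime}
\end{equation}
Theorem~\ref{thm:main} is the reduction from one vertex to the graph.

\begin{theorem}[Optimal efficient testing]
\label{thm:main}
Assume \eqref{eq:standing} and \eqref{eq:regime}. Suppose that $K$ is computable and that the one-vertex problem is hard. There are efficiently samplable graph laws $\widetilde\Pp_n$ with
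\begin{equation}
 \log\frac{d\widetilde\Pp_n}{d\Qq_n}=\gamma_n\widehat T_n-\frac{\gamma^2}2+o_{\Qq_n}(1)
 \label{eq:lan}
\end{equation}
such that every efficient test $\psi_n$ satisfies $\E_{\Pp_n}\psi_n-\E_{\widetilde\Pp_n}\psi_n\to0$. Consequently,
\begin{equation}
 \limsup|\E_{\Pp_n}\psi_n-\E_{\Qq_n}\psi_n|\le2\Phi(|\gamma|/2)-1.
 \label{eq:advantage}
\end{equation}
If $\E_{\Qq_n}\psi_n\to\alpha\in(0,1)$, then $\limsup\E_{\Pp_n}\psi_n\le\Phi(\Phi^{-1}(\alpha)+|\gamma|)$. For $\gamma\ne0$, both bounds are attained by thresholding $\widehat T_n$.
\end{theorem}

Theorem~\ref{thm:clique} verifies the hypothesis for polynomial kernels.

\begin{theorem}[Hardness of the one-vertex problem]
\label{thm:clique}
Assume \eqref{eq:standing}. The one-vertex problem is hard in each of the following cases.
\begin{enumerate}
\item[(i)] The kernel is $\kappa=\beta Z_k$ with $k$ fixed, $nt_2\le d^{2s}$ for some $s\ge0$, and tensor PCA of order $k$ with signal $d^{s'}$ is hard for some $s'>s$.
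\item[(ii)] The kernel $K$ is a polynomial of degree at most a fixed $r\ge2$, $n^2t_4\le d^{-\varepsilon}$, and $\mathrm{HPC}_r$ holds.
\end{enumerate}
\end{theorem}

The next proposition is the familiar positive direction; compare \cite{MWX,Luo,HL}. It shows that the only slack in \eqref{eq:regime} is the factor $d^{-\varepsilon}$.

\begin{proposition}[Detection by short cycles]
\label{prop:cycles}
Assume \eqref{eq:standing}. If $|\gamma_n|+n^2t_4\to\infty$, then signed triangles and signed four-cycles give efficient strong detection.
\end{proposition}

The slack disappears when the eigenvalues do not cancel in $t_3$.

\begin{corollary}[The spectral conjecture for efficient tests]
\label{cor:spectral}
Assume \eqref{eq:standing} and $\mathrm{HPC}_r$. Let $K$ be a polynomial of degree at most $r$ whose nonzero eigenvalues $\alpha_k$ have the same sign. Efficient strong detection is possible if and only if $n^3t_3^2\to\infty$. If $\gamma_n\to\gamma$, the optimal limiting advantage of efficient tests is $2\Phi(|\gamma|/2)-1$.
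\end{corollary}

For $K=(1+Z_k)/2$ we have $n^3t_3^2\asymp n^3d^{-4k}$, which gives the threshold $d\asymp n^{3/(4k)}$. To compare it with unrestricted tests, maximize $\sum_{i<j}\chi_{ij}\kappa(x_i,x_j)$ over configurations in a fine net with $\sum_{i<j}\kappa(x_i,x_j)^2\le n^2t_2$. Under $\Qq_n$, Hoeffding's inequality and a union bound make the maximum $O(\sqrt{n^3t_2d\log d})$. The true positions give a value of order $n^2t_2$. This test therefore succeeds when $d^{k+1}\log d\ll n$, which for $k\ge4$ is a polynomially larger range of $d$.

\begin{corollary}[The cubic critical scale]
\label{cor:cubic}
Let $K=(1+\beta Z_3)/2$ with $|\beta|\le1$ and $n\le d^A$, and suppose that $n\beta^2/(N_3d)\to r\in(0,\infty)$. Assume that tensor PCA of order three with signal $d^{1/2+\zeta}$ is hard for at least one $\zeta>0$, or that $\mathrm{HPC}_3$ holds. Then the optimal limiting advantage of efficient tests is $2\Phi(r^{3/2}/2)-1$.
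\end{corollary}

Lin and Lu \cite[Theorem~3.1]{LL} prove that $\TV(\Pp_n,\Qq_n)\to1$ when $r>r_{\mathrm{tens}}\approx5.274$. Under either assumption, no efficient test attains this for any finite $r$.

The last result needs no computational assumption.

\begin{corollary}[Limiting total variation]
\label{cor:stat}
Assume \eqref{eq:standing}, \eqref{eq:regime}, and $nt_2\le d^{1-\varepsilon}$. For every measurable kernel,
\[
 \TV(\Pp_n,\Qq_n)\longrightarrow2\Phi(|\gamma|/2)-1.
\]
\end{corollary}

For the dense threshold kernel with $d\asymp n^3$, this recovers the limit of Mao and Wee \cite{MW}.

\section{Subgraph weights}
\label{sec:weights}

In Sections~\ref{sec:weights}--\ref{sec:graph} we assume \eqref{eq:standing} and \eqref{eq:regime}, and we put $\delta=d^{-\varepsilon/2}$. Thus $\|\kappa_2\|_2\le\delta/n$ and $n^3t_3^2\le C$. For a graph $H$ and $R\subseteq V(H)$, define
\[
 w_{H,R}\bigl((x_u)_{u\notin R}\bigr)=\int\prod_{uv\in E(H)}\kappa(x_u,x_v)\prod_{u\in R}d\sigma(x_u),
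 \qquad t(H)=w_{H,V(H)}.
\]
Lemma~\ref{lem:weight} controls the unfinished terms of the cavity expansion, and Lemma~\ref{lem:counts} controls the finished ones. Constants may depend on $H$.

\begin{lemma}[Partially integrated weights]
\label{lem:weight}
Let $H$ be a connected graph on $v$ vertices. Suppose that $R$ meets every edge and induces a connected subgraph. For each fixed $r\ge2$,
\[
 \|w_{H,R}\|_r^2\le C(\delta/n)^{v-1}.
\]
In particular, $\|\kappa_2\|_r\le C\delta/n$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduce to $r=2$.} Write $w=w_{H,R}$, and let $u\notin R$ have degree $j$. With the other variables fixed,
\[
 w(x_u)=\int g(y)\prod_{i=1}^j\kappa(y_i,x_u)\,d\sigma^j(y),\qquad |g|\le C.
\]
For $e\in L^2(\sigma)$, Cauchy--Schwarz gives $\ip we^2\le C\iint e(x)\kappa_2(x,x')^je(x')$. The kernel $\kappa_2^j$ is rotation invariant and positive semidefinite, with trace $t_2^j\le C$. Its eigenvalue in degree $k$ is therefore at most $C/N_k$.

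Let $w'$ be the projection of $w$ onto degrees at most $k$ in each variable. We have shown that $\|w-w'\|_2^2\le C/N_{k+1}$. By \eqref{eq:hyper}, $\|w'\|_r\le C\|w\|_2$ and $\|w-w'\|_{2r-2}\le C$. The inequality $\|h\|_r^r\le\|h\|_2\|h\|_{2r-2}^{r-1}$ now gives
\[
 \|w\|_r\le C\|w\|_2+Cd^{-k/(2r)}.
\]
Since $\delta/n\ge d^{-A-1}$, a large fixed $k$ reduces the claim to $r=2$. For the path with two edges and $R$ its middle vertex, $w=\kappa_2$. This proves the bound on $\|\kappa_2\|_r$.

\emph{Step 2. Integrate one vertex at a time.} Order $R$ as $u_1,u_2,\ldots$ so that each vertex after the first has an earlier neighbor. Let $w_i$ be the product over edges meeting $\{u_1,\ldots,u_i\}$, integrated over these vertices, and let $w_0=1$. Call a neighbor of $u_i$ new if it is neither $u_1$ nor adjacent to one of $u_1,\ldots,u_{i-1}$. If there are $j_i$ new neighbors, then
\[
 w_i=\int h(x)\prod_{u\text{ new}}\kappa(x,x_u)\,d\sigma(x),
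\]
where $|h|\le C|w_{i-1}|$ and $h$ does not involve the new variables. Integrating $w_i^2$ over the new variables gives
\[
 \iint h(x)\kappa_2(x,x')^{j_i}h(x')\le\|\kappa_2^{j_i}\|_2\int h^2\le C(\delta/n)^{j_i}\int h^2.
\]
Hence $\|w_i\|_2^2\le C(\delta/n)^{j_i}\|w_{i-1}\|_2^2$. Finally, $\sum_ij_i=v-1$.
\end{proof}

\begin{lemma}[Subgraphs other than the triangle]
\label{lem:counts}
If $H$ is a connected graph on $v\ge2$ vertices and is not a triangle, then $n^vt(H)^2\le C(\delta+1/n)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is $2$-connected and not complete. Take a minimal vertex cut $S$, and let $R_1,\ldots,R_c$ be the components of $H-S$. Then $|S|,c\ge2$, and each vertex of $S$ has a neighbor in each $R_i$. Let $H_i$ consist of the edges meeting $R_i$. The edges inside $S$ contribute a bounded factor. H\"older's inequality and Lemma~\ref{lem:weight} give
\[
 t(H)^2\le C\prod_{i=1}^c\|w_{H_i,R_i}\|_c^2\le C(\delta/n)^{v-|S|+c(|S|-1)}\le C(\delta/n)^v.
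\]

Next let $H$ be complete with $v\ge4$. Then $t(H)=\ip\kappa g$, where
\[
 g(x,x')=\int W(y)\prod_{i=1}^{v-2}\kappa(x,y_i)\kappa(x',y_i)\,d\sigma^{v-2}(y),\qquad |W|\le C.
\]
As integral operators, $-C\kappa_2^{v-2}\preceq g\preceq C\kappa_2^{v-2}$. Both kernels are rotation invariant, so they are simultaneously diagonal and $\|g\|_2\le C\|\kappa_2^{v-2}\|_2$. Therefore $t(H)^2\le C(\delta/n)^{2v-4}\le C(\delta/n)^v$.

A single edge has $t(H)=0$. Finally, suppose that $H$ has $c\ge2$ blocks $H_i$, of orders $v_i$. Rotational invariance gives $t(H)=\prod_it(H_i)$, and $v=\sum_iv_i-c+1$. Every block, including a triangle, satisfies $n^{v_i}t(H_i)^2\le C$. Thus $n^vt(H)^2\le Cn^{1-c}$.
\end{proof}

\section{Truncating the likelihood of one vertex}
\label{sec:one}

Assume now that the one-vertex problem is hard. A test may discard samples, so we can take $\eta\le\varepsilon$ in Definition~\ref{def:hard}. Put
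\[
 \theta=1/\lfloor d^{\eta/2}\rfloor,\qquad M_1=n/\theta,\qquad M_2=n/\theta^2\le nd^\eta.
\]
Note that $M_1\delta/n\le1$.

Under a product measure, write $f=\sum_Bf^B$ for the Hoeffding decomposition. The component $f^B$ depends only on the samples in $B$ and is centered in each of them. The \emph{weight at level $j$} is $\sum_{|B|=j}\|f^B\|_2^2$.

If $f$ is a symmetric function of $m$ samples, let $\bar f$ be its average over the $m$-subsets of $M$ samples. A fixed $j$-set lies in a fraction $\binom mj/\binom Mj$ of these subsets. It follows that passing from $f$ to $\bar f$ multiplies the weight at level $j$ by
\begin{equation}
 \binom mj\Big/\binom Mj=\prod_{i<j}\frac{m-i}{M-i},
 \label{eq:subsample}
\end{equation}
and each factor in this product is at most $m/M$.

\subsection{Amplification}

Lemma~\ref{lem:amplify} replaces the bound $\limsup\mu_M(u)<1$ by an inverse-polynomial bound.

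\begin{lemma}[Amplification]
\label{lem:amplify}
For every $b>0$ there is $b'>0$ such that, for every $a$ and all large $n$, each test $u\in\Eff_a$ with $\nu_0^{M_1}(u)\le d^{-b'}$ satisfies $\mu_{M_1}(u)\le d^{-b}$.
\end{lemma}

\begin{proof}
Suppose that $\pi:=\mu_{M_1}(u)>d^{-b}$ along a subsequence. We run $u$ on many subsamples of a larger sample. Its acceptances might depend on a few rare samples, so the new test also supplies a bounded number of samples itself.

\emph{Step 1. Choose a dominant level.} Before running $u$, apply a random permutation to the samples and a common random rotation to their spherical coordinates. Both acceptance probabilities are unchanged. The function $u$ is now symmetric, and its level weights $w_l$ under $\nu_x^{M_1}$ do not depend on $x$. We have $w_0=\pi^2$ and $\sum_lw_l\le1$.

Choose $j$ to maximize $\theta^{j/2}w_j$. Then $\theta^{j/2}w_j\ge d^{-2b}$, so $j$ is bounded in terms of $b$ and $\eta$. Let $\bar u$ be the average of $u$ over subsets of $M_2$ samples, and let $W_l$ be its level weights under $\nu_x^{M_2}$. By \eqref{eq:subsample}, $W_l\le\theta^{(l-j)/2}W_j$ for $l\ge j$. Symmetry gives
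\begin{equation}
 \sum_{B\supsetneq[j]}\|\bar u^B\|_2^2
 =\binom{M_2}j^{-1}\sum_{l>j}\binom ljW_l
 \le C\sqrt\theta\,\|\bar u^{[j]}\|_2^2,
 \qquad
 \|\bar u^{[j]}\|_2^2\ge\pi^2M_2^{-2j}.
 \label{eq:dominant}
\end{equation}

\emph{Step 2. Fix all but $j$ samples.} Let $\omega$ denote the samples indexed by $j+1,\ldots,M_2$. Project $\bar u(\cdot,\omega)$ orthogonally onto the functions centered in each of the first $j$ samples. The result is $\sum_{B\supseteq[j]}\bar u^B(\cdot,\omega)$. By \eqref{eq:dominant} and Markov's inequality, its norm is at least $\|\bar u^{[j]}\|_2/2$ with probability $1-o(1)$ over $\omega\sim\nu_x^{M_2-j}$. For such $\omega$, the bounds $0\le\bar u\le1$ and $\nu_x\le A\nu_0$ give
\[
 \int\bar u(\cdot,\omega)\,d\nu_0^j\ge A^{-j}\int\bar u(\cdot,\omega)^2\,d\nu_x^j
 \ge\frac{\pi^2}{4A^jM_2^{2j}}\ge d^{-c},
\]
where the integer $c$ depends only on $A$, $b$, and $\eta$.

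\emph{Step 3. Repeat.} Given $\omega$, make $d^{c+1}$ independent trials. In each trial, add $j$ fresh samples from $\nu_0$ to $\omega$ and run $u$ on a random subset of size $M_1$. Accept if any trial accepts. By Step 2, this efficient test has power $1-o(1)$ along the subsequence. Under the null each trial has input law $\nu_0^{M_1}$, so the test accepts with probability at most $d^{c+1-b'}$. Taking $b'=b_0+c+1$ contradicts Definition~\ref{def:hard}.
\end{proof}

\subsection{Truncation at a constant degree}

Let $\ell_x^B$ be the product of $\ell_x$ over the samples in $B$. With inner products taken under the null, $\nu_x^m(f)=\sum_B\ip f{\ell_x^B}$. Since $\ell_x$ is centered, $\ip f{\ell_x^B}=\nu_x^m(f^B)$, where $f^B$ is the Hoeffding component under $\nu_0^m$.

\begin{lemma}[Truncation]
\label{lem:truncate}
Fix $a,b>0$. For every sufficiently large fixed $D$ and all large $n$, each $f\in\Eff_a$ on $\Omega^m$, $m\le n$, satisfies
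\[
 \int\Bigl|\sum_{|B|>D}\ip f{\ell_x^B}\Bigr|\,d\sigma(x)\le d^{-b}.
\]
\end{lemma}

\begin{proof}
After rescaling and increasing $b$, assume that $|f|\le1$. Adding unused samples and symmetrizing $f$ do not change the integral, so let $m=n$ and let $f$ be symmetric. Suppose that the bound fails along a subsequence. We construct a test that contradicts Lemma~\ref{lem:amplify}.

\emph{Step 1. Suppress the high levels under the null.} Let $\bar f$ be the average of $f$ over subsets of $M_1$ samples. Put $P=\sum_{|B|\le D}\bar f^B$ and $h=\bar f-P$, using the null decomposition. Then $h$ is the corresponding average of $\sum_{|B|>D}f^B$. Hence $\nu_x^{M_1}(h)=\sum_{|B|>D}\ip f{\ell_x^B}$. Together with \eqref{eq:subsample}, this gives
\begin{equation}
 \nu_0^{M_1}(h^2)\le\theta^D,\qquad \mu_{M_1}(|h|)>d^{-b}.
 \label{eq:h}
\end{equation}

\emph{Step 2. Bound $\mu_{M_1}(h^2)$.} Put $\Lambda_x=\sum_{|B|\le D}\ell_x^B$ on $\Omega^{M_1}$. By \eqref{eq:ell},
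\[
 \ip{\Lambda_x}{\Lambda_{x'}}=\sum_{j\le D}\binom{M_1}j\kappa_2(x,x')^j.
\]
This kernel has $L^2$ norm at most $C_D$, by Lemma~\ref{lem:weight} and $M_1\delta/n\le1$. Its operator norm obeys the same bound, so
\begin{equation}
 \int\ip g{\Lambda_x}^2\,d\sigma(x)\le C_D\|g\|_2^2\qquad\text{for every }g.
 \label{eq:frame}
\end{equation}
For a set $S$ and fixed samples $\omega_S$, let $g_S=\sum_{B\supseteq S}P^B(\omega_S,\cdot)$. Its mean under $\nu_x$ in the remaining samples is $\ip{g_S}{\Lambda_x}$. The Hoeffding component of $P$ under $\nu_x^{M_1}$ indexed by $S$ is obtained by centering the function $\omega_S\mapsto\ip{g_S}{\Lambda_x}$ in each variable. Its squared norm is therefore at most $A^{|S|}\int\ip{g_S}{\Lambda_x}^2\,d\nu_0^S$. Summing over $S$ and applying \eqref{eq:frame}, we obtain
\[
 \mu_{M_1}(P^2)\le C_D\sum_SA^{|S|}\sum_{B\supseteq S}\|P^B\|_2^2\le C_D(1+A)^D.
\]
Since $|\bar f|\le1$, it follows that $\mu_{M_1}(h^2)\le C_D'$.

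\emph{Step 3. Construct the test.} By \eqref{eq:h} and Cauchy--Schwarz,
\[
 \mu_{M_1}\{|h|>d^{-b}/2\}\ge d^{-2b}/(4C_D').
\]
The function $P$ is a signed sum of polynomially many null conditional expectations of $\bar f$. Thus $h$ is efficient. Averaging polynomially many runs estimates it within $d^{-b}/8$, with failure probability at most $e^{-d}$. Let $u$ accept when the estimate exceeds $d^{-b}/4$ in absolute value. For large $n$,
\[
 \mu_{M_1}(u)>d^{-2b-1},\qquad \nu_0^{M_1}(u)\le64d^{2b}\theta^D+e^{-d}.
\]
The exponent $2b+1$ does not depend on $D$. For large $D$, these bounds contradict Lemma~\ref{lem:amplify}.
\end{proof}

\subsection{Removing a vertex from the graph}

For $V\subseteq[n]$, let $\E_V$ denote expectation over the positions and the kernel graph on $V$. Fix $v\in V$. Under $\E_{V,v}^\circ$, the graph on $V\setminus v$ follows the kernel model and the edges at $v$ are independent Bernoulli$(p)$ variables.

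For $B\subseteq V\setminus v$, let $F_B$ be the average of $F\prod_{u\in B}\chi_{vu}$ over these independent edges. Thus $F_B$ is a Fourier coefficient of $F$ at the vertex $v$, and it no longer depends on the edges at $v$. It is efficient if $F$ is efficient and $|B|$ is bounded.

\begin{proposition}[Removing one vertex]
\label{prop:remove}
Let $K$ be computable, and let $F\in\Eff_a$ be a function of the graph on $V$ and of $(X_u)_{u\in V\setminus v}$. The following bounds hold for large $n$, uniformly in $F$, $V$, and $v$.
\begin{enumerate}
\item[(i)] For every $b$, every sufficiently large fixed $D$, and every bounded $g$,
\[
 \Bigl|\E_V[Fg(X_v)]-\sum_{|B|\le D}\E_V\Bigl[F_B\,g(X_v)\prod_{u\in B}\kappa(X_v,X_u)\Bigr]\Bigr|\le\|g\|_\infty d^{-b}.
\]
\item[(ii)] $|\E_VF-\E_{V,v}^\circ F|\le\sqrt\delta\,\E_{V,v}^\circ|F|+\negl$.
\item[(iii)] $\sum_B\E_{V\setminus v}F_B^2=\E_{V,v}^\circ F^2\le2\E_VF^2+\negl$.
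\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=|V|-1$, and define $f$ on $\Omega^m$ as follows. Use the spherical coordinates of the samples as the positions in $V\setminus v$, and their labels as the edges at $v$. Sample the other edges from $K$, and average $F$. Then $f$ is efficient, $\nu_x^m(f)=\E_V[F\mid X_v=x]$, and
\[
 \ip f{\ell_x^B}=\E_{V\setminus v}\Bigl[F_B\prod_{u\in B}\kappa(x,X_u)\Bigr].
\]
Lemma~\ref{lem:truncate} gives (i).

For (ii), take $g=1$ in (i). This gives $|\E_VF-\E_{V,v}^\circ[F\Lambda]|\le d^{-b}$, where
\[
 \Lambda=1+\sum_{j=2}^D\Lambda^{(j)},\qquad
 \Lambda^{(j)}=\sum_{|B|=j}w_j(X_B)\prod_{u\in B}\chi_{vu}.
\]
Here $w_j$ is the weight of a star with $j$ leaves integrated over its center, and $w_1=0$.

Under $\E_{V,v}^\circ$, the $\chi_{vu}$ are centered and independent of each other and of the positions. Since $p\le1/2$, their moments satisfy $0\le\E\chi^i\le\{p(1-p)\}^{1-i/2}$ for $i\ge2$. As $np\ge1$, this implies $\E(\sum_u\chi_{vu})^{2i}\le C_in^i$. Expand the $2r$th power of $\Lambda^{(j)}$ and apply H\"older's inequality to the weights. Nonnegativity of the moments of $\chi$ and Lemma~\ref{lem:weight} give
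\[
 \E_{V,v}^\circ(\Lambda^{(j)})^{2r}\le\|w_j\|_{2r}^{2r}\,\E\Bigl(\sum_u\chi_{vu}\Bigr)^{2rj}\le C\delta^{jr}.
\]
Thus $\|\Lambda-1\|_{2r}\le C\delta$ for every fixed $r$. It follows that $|\Lambda-1|$ has negligible expectation on the event that it exceeds $\sqrt\delta$. Since $|F|\le d^a$ and $b$ is arbitrary, this proves (ii).

The equality in (iii) is Parseval's identity. The inequality follows from (ii) applied to $F^2$.
\end{proof}

\section{From one vertex to the whole graph}
\label{sec:graph}

We keep the assumptions of Theorem~\ref{thm:main}. For $2\le m\le n$, write $\E_m=\E_{[m]}$ and $\E_m^\circ=\E_{[m],m}^\circ$. For a function $F$ of the graph on $[m]$, put
\[
 \Delta_m=\sum_{j<k<m}\chi_{mj}\chi_{mk}\chi_{jk},\qquad
 \mathcal V_m(F)=\sum_{B\ne\varnothing}\E_{m-1}F_B^2,
\]
where the coefficients are taken at the vertex $m$. Thus $\mathcal V_m(F)$ is the expected conditional variance of $F$ under $\E_m^\circ$, given the graph on $[m-1]$.

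\subsection{A cavity expansion of bounded depth}

Proposition~\ref{prop:cavity} shows that an efficient function sees a new vertex only through the triangles that it closes.

\begin{proposition}[One-step comparison]
\label{prop:cavity}
Fix $a$. Uniformly over $m\le n$ and functions $F\in\Eff_a$ of the graph on $[m]$, for large $n$,
\[
 \bigl|\E_mF-\E_m^\circ[F(1+t_3\Delta_m)]\bigr|\le o(n^{-1/2})\sqrt{\mathcal V_m(F)}+n^{-2}.
\]
\end{proposition}

\begin{proof}
Step 1 expands $\E_mF$ over explorations starting at $m$. Steps 2 and 3 discard every nonempty exploration except the triangles. Step 4 restores the two vertices that each triangle has removed.

\emph{Step 1. Construct the expansion.} Fix an integer $L\ge3$ with $\delta^L\le\delta/n$ for all large $n$. It can be chosen in terms of $A$ and $\varepsilon$ alone.

A \emph{state} consists of a set $R\subseteq[m]$ of explored vertices and a graph $H$ containing $m$, all of whose edges meet $R$. Its \emph{active} vertices are those in $V(H)\setminus R$. Let $F_{H,R}$ be the average of $F\prod_{e\in E(H)}\chi_e$ over independent Bernoulli$(p)$ values on all pairs meeting $R$. Define
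\[
 I(H,R)=\E_{[m]\setminus R}[F_{H,R}\,w_{H,R}],\qquad
 J(H,R)=\E_{[m]\setminus R}F_{H,R}^2.
\]
In the initial state, $R$ is empty and $H$ is the single vertex $m$. Its value is $I=\E_mF$.

A state is a \emph{leaf} if it has no active vertex or if $|R|=L$. Otherwise, let $v$ be its smallest active vertex. Its children are obtained by adding $v$ to $R$ and adding the edges from $v$ to a set $B\subseteq[m]\setminus(R\cup\{v\})$ with $|B|\le D_{|R|}$. The constants $D_0,\ldots,D_{L-1}\ge2$ are chosen below. The function attached to such a child is $(F_{H,R})_B$, and its weight is
\[
 \int w_{H,R}\prod_{u\in B}\kappa(x_v,x_u)\,d\sigma(x_v).
\]

For fixed $(x_u)_{u\in R}$, the integrand defining $w_{H,R}$ is a product of bounded efficient functions of single active positions, because every edge meets $R$. Take the factor at $v$ as $g$ and absorb the others into $F_{H,R}$. Proposition~\ref{prop:remove}(i), integrated over $(x_u)_{u\in R}$, shows that $I(H,R)$ equals the sum of the values of its children up to any prescribed inverse-polynomial error.

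Choose the $D_l$ in order. Once $D_0,\ldots,D_{l-1}$ are fixed, there are polynomially many states with $|R|=l$, and their functions lie in a common class $\Eff_{a_l}$. Take $D_l$ so large that the errors from these states sum to at most $n^{-3}$. Then
\begin{equation}
 \E_mF=\sum_{\text{leaves}}I(H,R)+O(n^{-3}).
 \label{eq:leaves}
\end{equation}
All graphs in this sum are connected and have bounded order, and $R$ induces a connected subgraph. The leaf without edges contributes $\E_m^\circ F$. Each triangle containing $m$ occurs exactly once as a leaf with no active vertex. Let $\mathcal L$ be the set of all other leaves.

\emph{Step 2. Bound the coefficients.} By Proposition~\ref{prop:remove}(iii), the sum of $J$ over the children of a state is at most twice its own $J$, up to a negligible error. Every leaf in $\mathcal L$ descends from a child of the initial state with $B\ne\varnothing$. Hence
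\[
 \sum_{\mathcal L}J(H,R)\le2^L\mathcal V_m(F)+\negl.
\]

\emph{Step 3. Bound the weights.} At most $Cn^{h-1}$ leaves have $h$ vertices. A leaf with an active vertex has $h>L$. By Lemma~\ref{lem:weight}, these leaves have total squared weight at most $C\delta^L\le C\delta/n$. Every other leaf in $\mathcal L$ has constant weight $t(H)$, and Lemma~\ref{lem:counts} applies to it. Therefore
\[
 \sum_{\mathcal L}\|w_{H,R}\|_2^2\le C(\delta+1/n)/n=o(1/n).
\]
Cauchy--Schwarz and Step 2 now give
\begin{equation}
 \sum_{\mathcal L}|I(H,R)|\le o(n^{-1/2})\sqrt{\mathcal V_m(F)}+\negl.
 \label{eq:other}
\end{equation}

\emph{Step 4. Identify the triangle terms.} Fix $j<k<m$, and put $V=[m-1]$ and $f=F_{\{j,k\}}$. Let $f'$ be the coefficient of $f$ at the vertex $j$ indexed by $\{k\}$. The triangle $mjk$ contributes $t_3\E_{V\setminus j,k}^\circ f'$ to \eqref{eq:leaves}.

Apply Proposition~\ref{prop:remove}(ii) to $f\chi_{jk}$ at $j$, and then to $f'$ at $k$. Since $\E_{V,j}^\circ[f\chi_{jk}]=\E_{V\setminus j}f'$, Cauchy--Schwarz gives
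\begin{align*}
 \bigl|\E_V[f\chi_{jk}]-\E_{V\setminus j,k}^\circ f'\bigr|
 &\le\sqrt\delta\,\bigl\{(\E_{V,j}^\circ f^2)^{1/2}+(\E_{V\setminus j,k}^\circ f'^2)^{1/2}\bigr\}+\negl\\
 &\le4\sqrt\delta\,(\E_Vf^2)^{1/2}+\negl.
\end{align*}
The second line uses Proposition~\ref{prop:remove}(iii) at $k$ and at $j$. Moreover,
\[
 \sum_{j<k<m}\E_V[F_{\{j,k\}}\chi_{jk}]=\E_m^\circ[F\Delta_m].
\]
The triangles therefore contribute $t_3\E_m^\circ[F\Delta_m]$, with error at most $4n|t_3|\sqrt{\delta\mathcal V_m(F)}+\negl$. Since $n|t_3|\le Cn^{-1/2}$, combining this with \eqref{eq:leaves} and \eqref{eq:other} proves the proposition.
\end{proof}

\subsection{The triangle model}

Let $c_m$ be $t_3\Delta_m$ clipped to $[-1/4,1/4]$. Define $\widetilde\Pp_n$ by adding the vertices in order. At vertex $m$, draw independent Bernoulli$(p)$ edges to $[m-1]$ and keep them with probability $1/2+c_m$. Otherwise replace them by one fresh draw. This procedure is efficient. Relative to independent edges, the new edges have density
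\[
 1+\xi_m\in[1/2,3/2],\qquad \xi_m=c_m-\E_{\Qq_n}[c_m\mid\text{graph on }[m-1]].
\]
Thus $\widetilde L_n:=d\widetilde\Pp_n/d\Qq_n=\prod_m(1+\xi_m)$. The next lemma is proved in Appendix~\ref{app:cycles} and does not use hardness.

\begin{lemma}[Likelihood of the triangle model]
\label{lem:triangle}
Uniformly in $m\le n$, we have $\E_m^\circ(\xi_m-t_3\Delta_m)^2=o(1/n)$. Under $\Qq_n$, the expansion \eqref{eq:lan} holds and $\gamma_n\widehat T_n\Rightarrow\mathcal N(0,\gamma^2)$.
\end{lemma}

\subsection{Summation over the vertices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Interpolate between the two laws.} Given a graph on $[m]$, complete it by the procedure defining $\widetilde\Pp_n$, and let $G_m$ be the probability that $\psi_n$ accepts the result. Then $G_n=\psi_n$ and $G_1=\E_{\widetilde\Pp_n}\psi_n$. Also, $G_{m-1}$ is the null average of $G_m(1+\xi_m)$ over the edges at $m$. All $G_m$ and $G_m^2$ lie in a common class $\Eff_a$.

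The variable $\xi_m-t_3\Delta_m$ is centered under $\E_m^\circ$, given the graph on $[m-1]$. Proposition~\ref{prop:cavity}, Lemma~\ref{lem:triangle}, and Cauchy--Schwarz therefore give a sequence $\rho_n=o(n^{-1/2})$ such that
\begin{equation}
 \bigl|\E_mF-\E_m^\circ[F(1+\xi_m)]\bigr|\le\rho_n\sqrt{\mathcal V_m(F)}+n^{-2},
 \qquad F\in\{G_m,G_m^2\}.
 \label{eq:step}
\end{equation}

\emph{Step 2. Bound the total variance.} Put $v_m=\mathcal V_m(G_m)$. Since $0\le G_m\le1$, we have $\mathcal V_m(G_m^2)\le4v_m$. Since $1+\xi_m\ge1/2$,
\[
 \E_m^\circ[G_m^2(1+\xi_m)]-\E_{m-1}G_{m-1}^2=\E_m^\circ[(G_m-G_{m-1})^2(1+\xi_m)]\ge v_m/2.
\]
Applying \eqref{eq:step} to $G_m^2$ yields
\[
 \E_mG_m^2-\E_{m-1}G_{m-1}^2\ge\frac{v_m}2-2\rho_n\sqrt{v_m}-n^{-2}\ge\frac{v_m}4-4\rho_n^2-n^{-2}.
\]
The left sides sum to at most one. Hence $\sum_mv_m\le5$ for large $n$.

\emph{Step 3. Sum the errors.} Applying \eqref{eq:step} to $G_m$ and summing, we obtain
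\[
 |\E_{\Pp_n}\psi_n-\E_{\widetilde\Pp_n}\psi_n|\le\rho_n\sum_m\sqrt{v_m}+\frac1n\le\rho_n\sqrt{5n}+\frac1n\longrightarrow0.
\]

\emph{Step 4. Deduce the error bounds.} By Lemma~\ref{lem:triangle}, $\widetilde L_n$ converges in law under $\Qq_n$ to $\widetilde L=e^{\gamma\mathsf Z-\gamma^2/2}$, with $\mathsf Z$ standard normal. For every $c>0$, bounded convergence gives
\[
 \E_{\widetilde\Pp_n}\psi_n-c\,\E_{\Qq_n}\psi_n\le1-c+\E_{\Qq_n}(c-\widetilde L_n)_+\longrightarrow\E(\widetilde L-c)_+.
\]
Taking $c=1$ for $\psi_n$ and for $1-\psi_n$ proves \eqref{eq:advantage}. This also gives the power bound when $\gamma=0$. When $\gamma\ne0$, choose $c$ with $\mathbb P(\widetilde L>c)=\alpha$ to obtain the power bound.

For $\gamma\ne0$, Le Cam's third lemma \cite[Chapter~6]{vdV} gives $\widehat T_n\Rightarrow\mathcal N(\gamma,1)$ under $\widetilde\Pp_n$. Thresholding $\widehat T_n$ thus attains both bounds for $\widetilde\Pp_n$, and hence for $\Pp_n$ by Step 3.
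\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
The preceding proofs use circuit size only to check that the functions they construct are admissible. They remain valid, for any measurable $K$, if $\Eff_a$ is replaced by all measurable functions bounded by $d^a$. The conclusion then reads $\TV(\Pp_n,\widetilde\Pp_n)\to0$. It remains to verify Definition~\ref{def:hard} for all tests. By Cauchy--Schwarz and \eqref{eq:ell}, it suffices to bound
\[
 \int\Bigl(\frac{d\mu_M}{d\nu_0^M}\Bigr)^2d\nu_0^M=\E\{1+\kappa_2(X,X')\}^M\le\E e^{M\kappa_2(X,X')}
\]
for $M=\lfloor nd^{\varepsilon/4}\rfloor$.

Laplace's formula is $Z_k(t)=\E(t+\mathrm i\sqrt{1-t^2}\,U)^k$, where $U$ is a coordinate of a uniform point on $\Sph^{d-2}$. It gives $|Z_k(t)|\le t^2+1/(d-1)$ for $k\ge2$. With $T=\ip X{X'}$, we have $\kappa_2=\sum_kN_k\alpha_k^2Z_k(T)$ and $d\alpha_1^4\le t_4$. Therefore
\[
 M\kappa_2(X,X')\le M\sqrt{dt_4}\,|T|+Mt_2\Bigl(T^2+\frac1{d-1}\Bigr)\le o(1)(1+dT^2).
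\]
The variable $\sqrt d\,T$ is uniformly sub-Gaussian, so the expectation is bounded.
\end{proof}

\section{Reductions from tensor PCA and planted clique}
\label{sec:reductions}

Let $\kappa=\sum_{k=1}^r\beta_kZ_k$, so that $\alpha_k=\beta_k/N_k$. Lemma~\ref{lem:simulate} turns Gaussian tensors with a common spike into single-index samples.

\begin{lemma}[Simulation of the samples]
\label{lem:simulate}
Assume \eqref{eq:standing}, fix $\eta>0$, and put $M=\lfloor nd^\eta\rfloor$. For each $k$ with $\beta_k\ne0$, let $\lambda_k^2\ge d^{2\eta}(1+n\beta_k^2/N_k)$, and let $G_k\in(\mathbb R^d)^{\otimes k}$ be independent standard Gaussian tensors. There is an efficient randomized map that, up to negligible total variation, sends $(G_k)_k$ to $\nu_0^M$ and sends $(\lambda_kx^{\otimes k}+G_k)_k$ to $\mu_M$ for every unit vector $x$.
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the orthogonal projection onto traceless symmetric tensors. Then $\ip{\Pi_kz^{\otimes k}}{x^{\otimes k}}=c_k^2Z_k(\ip zx)$, where $c_k^{-2}$ is the leading coefficient of $Z_k$. In particular, $c_k\to1$. The vector $q_k(z)=\Pi_kz^{\otimes k}/c_k$ has unit length, and $\int q_kq_k^{\mathsf T}d\sigma=\Pi_k/N_k$.

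Write $(K-p)/(2p)=\sum_kb_kZ_k$. This polynomial is bounded by $A/2$ on $[-1,1]$, so $|b_k|\le C$. Also, $pb_k^2\le\beta_k^2$.

Draw $z_1,\ldots,z_M\sim\sigma$, and let $S\subseteq[M]$ contain each index independently with probability $2p$. Let $\mathsf M$ be the matrix with rows
\[
 \Bigl(\frac{b_k\log d}{c_k\lambda_k}\,q_k(z_j)\Bigr)_k,\qquad j\in S.
\]
The matrix Chernoff inequality \cite[Theorem~1.1]{Tropp} shows that, except with negligible probability,
\[
 \Bigl\|\sum_{j\in S}q_k(z_j)q_k(z_j)^{\mathsf T}\Bigr\|_{\mathrm{op}}\le\frac{12Mp}{N_k}+\log^2d\qquad\text{for all }k\le r.
\]
On this event, $\|\mathsf M\|_{\mathrm{op}}^2\le Cd^{-\eta}\log^4d\le1$. Apply $\mathsf M$ to the input and add independent Gaussian noise with covariance $I-\mathsf M\mathsf M^{\mathsf T}$. This produces independent variables $g_j\sim\mathcal N(e_j\log d,1)$ for $j\in S$. Here $e_j=0$ under the null, and $e_j=\{K(\ip x{z_j})-p\}/(2p)$ under the alternative.

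For $j\notin S$, put $y_j=0$. For $j\in S$, let $y_j=1$ with probability $1/2+g_j/\log d$, clipped to $[0,1]$. Since $\|e_j\|_2\le Cd^{-1/2}$, inequality \eqref{eq:hyper} gives $\max_j|e_j|\le1/4$ except with negligible probability. Clipping then has negligible probability too. Up to negligible error, the $y_j$ are therefore independent given the $z_j$, with means $2p(1/2+e_j)$. These means equal $p$ under the null and $K(\ip x{z_j})$ under the alternative. Finally, apply a common uniform rotation to the $z_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
If the one-vertex problem is not hard, then for all $\eta,b_0>0$ some efficient test $u$ has $\nu_0^M(u)\le d^{-b_0}$ and has $\mu_M(u)\to1$ along a subsequence. We may assume that $d$ is strictly increasing along it.

For (i), take $\eta<s'-s$. Since $t_2=\beta^2/N_k$, Lemma~\ref{lem:simulate} applies with $\lambda_k=d^{s'}$. Composing its map with $u$ contradicts the hardness of tensor PCA.

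For (ii), assume $\varepsilon\le1$. Choose $\zeta,\eta>0$ with $(r+2)\zeta+2\eta<\varepsilon/2$, and take $b_0=r$. Consider an $r$-uniform hypergraph on $m=d+r-1$ vertices. For each tuple $(v_1,\ldots,v_{r-1})$ of distinct vertices, identify the remaining vertices with $[d]$ and build tensors of orders $1,\ldots,r$ as follows.

For nonempty $S\subseteq[d]$ with $|S|\le r$, let $\mathcal I_S$ be the set of index tuples of length at most $r$ whose set of entries is $S$. It has bounded cardinality. Let $\phi_0$ be the standard Gaussian density on $\mathbb R^{\mathcal I_S}$, and let $\phi_1$ be its translate by $d^{-\zeta}(1,\ldots,1)$. Inspect the hyperedge $S\cup\{v_1,\ldots,v_{r-|S|}\}$. If it is present, draw the entries in $\mathcal I_S$ from $\phi_1$. Otherwise use rejection sampling to draw them from the density proportional to $(2\phi_0-\phi_1)_+$.

The integral of $(\phi_1-2\phi_0)_+$ is negligible. A hyperedge present with probability $1/2$ thus produces $\phi_0$ up to negligible error. Distinct sets $S$ use distinct hyperedges. Under the null, every tuple therefore gives independent standard Gaussian tensors, up to negligible total variation.

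Under the alternative, take a tuple inside the planted clique. Let $U$ be the rest of the clique, and put $x=\mathbf 1_U/\sqrt{|U|}$. Up to negligible error, the tensors are $\lambda_kx^{\otimes k}+G_k$ with
\[
 \lambda_k^2=d^{-2\zeta}|U|^k\asymp d^{k/2-(k+2)\zeta}.
\]
The condition $n^2t_4\le d^{-\varepsilon}$ gives $1+n\beta_k^2/N_k\le Cd^{(k-\varepsilon)/2}$, so Lemma~\ref{lem:simulate} applies. Run its map followed by $u$ for every tuple, and accept if any run accepts. The null acceptance probability is at most $m^{r-1}(d^{-r}+\negl)=o(1)$. The power tends to one along the subsequence. This contradicts $\mathrm{HPC}_r$.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:spectral} and~\ref{cor:cubic}]
If the eigenvalues have one sign, then $|t_3|\ge N_k|\alpha_k|^3$ for every $k$. Hence
\[
 t_4\le|t_3|\max_k|\alpha_k|\le|t_3|^{4/3}d^{-1/3}.
\]
Along any subsequence on which $\gamma_n$ converges, this gives $n^2t_4\le Cd^{-1/3}$. Theorems~\ref{thm:main} and~\ref{thm:clique}(ii) then apply with $\varepsilon=1/4$. Together with Proposition~\ref{prop:cycles}, they prove Corollary~\ref{cor:spectral}.

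In Corollary~\ref{cor:cubic}, we have $\kappa=\beta Z_3$ and $N_3\sim d^3/6$. Thus $\gamma_n^2\to r^3$, $nt_2\sim rd$, and $n^2t_4=O(1/d)$. Apply Theorem~\ref{thm:clique}(i) with $s=(1+\zeta)/2$, or Theorem~\ref{thm:clique}(ii). Then apply Theorem~\ref{thm:main} along the subsequences on which $\beta$ has constant sign.
\end{proof}

\section{Discussion}

The quantity $n^2t_4$ plays two roles. It is the signal-to-noise ratio of the four-cycle count, and it marks the predicted computational threshold for one vertex when all other positions are known. This coincidence is why hardness for a single vertex is enough to prove that short cycles are optimal for the whole graph. Mao, Wu, and Xu \cite{MWX} compared the lowest harmonic degree of a kernel with the information exponent of a single-index model. Theorem~\ref{thm:main} turns that comparison into a reduction.

Several questions remain. When the eigenvalues cancel in $t_3$, we do not treat the range $d^{-o(1)}\le n^2t_4\le O(1)$. For kernels of unbounded degree, Theorem~\ref{thm:main} applies, but we have not derived the hardness of the one-vertex problem from planted clique or tensor PCA. The condition $K\le Ap$ excludes sparse threshold kernels. Finally, we do not know whether the ordinary planted clique conjecture suffices for kernels of degree three or more.

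\appendix
\section{Moments of cycle counts}
\label{app:cycles}

Under \eqref{eq:standing}, and under either graph law,
\begin{equation}
 \E(|\chi_{ij}|^l\mid X_i,X_j)\le C_lp^{1-l/2},\qquad l\ge1.
 \label{eq:edge}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
\emph{Step 1. Bound the fourth moments.} A term of $\Delta_m^4$ is indexed by four pairs in $[m-1]$. Its expectation under $\E_m^\circ$ or $\Qq_n$ vanishes unless each vertex that occurs lies in at least two of these pairs. Suppose that it involves $h$ vertices and $e$ distinct pairs. Then $h\le4$, and \eqref{eq:edge} bounds its expectation by $Cp^{h-4}p^{e-2}$. We have $e=1$ if $h=2$, and $e\ge2$ otherwise. Under either law,
\[
 n\,\E(t_3\Delta_m)^4\le Ct_3^4\bigl(n^5+n^4p^{-1}+n^3p^{-3}\bigr)\le C(1/n+1/d).
\]
The last step uses $n^3t_3^2\le C$, $np\ge1$, and \eqref{eq:t3}. Now $|c_m-t_3\Delta_m|\le4(t_3\Delta_m)^2$, and $\Delta_m$ is conditionally centered. Hence, under either law and uniformly in $m$,
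\begin{equation}
 \E(t_3\Delta_m)^4+\E\xi_m^4+\E(\xi_m-t_3\Delta_m)^2=o(1/n).
 \label{eq:fourth}
\end{equation}

\emph{Step 2. Expand the likelihood.} Under $\Qq_n$, the variables $t_3\Delta_m$ are martingale differences with sum $\gamma_n\widehat T_n$. Their conditional variances sum to
\[
 t_3^2\sum_{j<k}(n-k)\chi_{jk}^2.
\]
This sum has mean $\gamma_n^2$ and variance at most $Ct_3^4n^4/p=o(1)$. By \eqref{eq:fourth} and the martingale central limit theorem \cite[Corollary~3.1]{HH}, $\gamma_n\widehat T_n\Rightarrow\mathcal N(0,\gamma^2)$.

The fourth-moment bound also gives $\sum_m(t_3\Delta_m)^2\to\gamma^2$ in probability. Since $\xi_m-t_3\Delta_m$ are martingale differences, \eqref{eq:fourth} then implies, in probability,
\[
 \sum_m\xi_m-\gamma_n\widehat T_n\to0,\qquad \sum_m\xi_m^2\to\gamma^2,\qquad \max_m|\xi_m|\to0.
\]
Expanding $\sum_m\log(1+\xi_m)$ to second order proves \eqref{eq:lan}.
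\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
For $\ell\in\{3,4\}$, let $S_\ell$ be the sum of $\prod_e\chi_e$ over all $\ell$-cycles. Under $\Qq_n$ it is centered, with variance $O(n^\ell)$. Under $\Pp_n$ its mean has order $n^\ell t_\ell$.

Two cycles sharing at most one vertex are uncorrelated under $\Pp_n$, by rotational invariance. Suppose that they share between two and $\ell-1$ vertices. Condition on the positions and integrate out the unshared ones. Each cycle then contributes a kernel of an operator $\kappa^j$ with $j\ge2$, whose squared $L^2$ norm is $t_{2j}\le Ct_4$. All other factors are bounded, including shared edges by \eqref{eq:edge}. The covariance is therefore at most $Ct_4$. Cycles with the same vertex set have bounded covariance. Thus
\[
 \operatorname{Var}_{\Pp_n}S_\ell\le C(n^\ell+n^{2\ell-2}t_4).
\]
Use $S_3$ if $|\gamma_n|\ge n^2t_4$, and use $S_4$ otherwise. In either case both variances are of smaller order than the squared mean. By Chebyshev's inequality, thresholding at half the mean gives strong detection.
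\end{proof}

\end{document}
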